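\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SG}{\mathcal{S}^\omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}[1]{\bigskip\noindent\emph{#1}.}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{Reconstructing analytic manifolds from their hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real-analytic manifold of dimension at least three, we prove that the automorphisms of the disjointness graph of analytic codimension-one spheres are exactly the analytic diffeomorphisms. This graph is therefore a complete invariant of the smooth structure. We also prove that a Stein manifold of dimension at least two is determined, up to complex conjugation, by its analytic Zariski topology. Both proofs start from the method that Farb--Margalit and Long--Margalit--Pham--Verberne--Yao use to recover points from sequences of curves.
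\end{abstract}

\maketitle

\section{Introduction}

A fine graph of a manifold has actual submanifolds as its vertices, rather than isotopy classes, and its edges record disjointness. Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} proved that the fine curve graph of a closed orientable surface of genus at least two remembers the topology of the surface: its automorphisms are the homeomorphisms. The problem we address is whether such a graph, built from differentiable submanifolds, can remember the differentiable structure. We settle it in the real-analytic category.

Our manifolds are connected, second countable and without boundary, but need not be compact. Let $M$ be a real-analytic $n$-manifold. A \emph{sphere} in $M$ is a real-analytic submanifold diffeomorphic to $S^{n-1}$. The \emph{analytic sphere graph} $\SG(M)$ has a vertex for each sphere and an edge for each disjoint pair.

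\begin{theorem}\label{thm:main}
Let $M$ and $N$ be real-analytic manifolds of dimension at least $3$. Every isomorphism $\SG(M)\to\SG(N)$ is induced by a unique real-analytic diffeomorphism $M\to N$. In particular, the natural map
\[
\Diff^\omega(M)\to\Aut\SG(M)
\]
is an isomorphism.
\end{theorem}

It follows that a bijection $M\to N$ that matches the spheres of $M$ with those of $N$ is an analytic diffeomorphism, with no continuity assumed. Every smooth manifold has a compatible analytic structure, unique up to analytic diffeomorphism (Whitney, Morrey and Grauert; see \cite{Grauert,Hirsch}). So we also obtain the following.

\begin{corollary}
Two smooth manifolds of dimension at least $3$ are diffeomorphic if and only if their analytic sphere graphs are isomorphic.
\end{corollary}

Thus the graph distinguishes exotic $7$-spheres, and it distinguishes all of the exotic copies of $\R^4$.

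The method also applies in complex geometry. A \emph{Zariski homeomorphism} between complex manifolds is a bijection $h$ such that a set $A$ is a closed complex-analytic subset if and only if $h(A)$ is.

\begin{theorem}\label{thm:stein}
Let $X$ and $Y$ be Stein manifolds with $\dim X\geq2$. Every Zariski homeomorphism $X\to Y$ is biholomorphic or anti-biholomorphic.
\end{theorem}

Theorem~\ref{thm:stein} is an analytic counterpart of the theorem of Koll\'ar--Lieblich--Olsson--Sawin \cite{KLOS} that a normal complex projective variety of dimension at least two is determined, as a scheme, by its Zariski topology. It may also be compared with the theorem of Iss'sa \cite{Isssa}, which recovers a Stein manifold from its field of meromorphic functions. Here we are given no functions at all.

The precursor of Theorem~\ref{thm:main} is a theorem of Farb--Margalit, stated in \cite{LMPVY} and proved there for surfaces: the automorphisms of the disjointness graph of locally flat codimension-one spheres are the homeomorphisms. Two new difficulties arise for analytic submanifolds. First, their proof passes a curve through infinitely many terms of a convergent sequence, which is usually impossible with an analytic curve. Second, the homeomorphism one obtains preserves submanifolds only as sets. It is not known to respect any parametrization, so the usual tests for analyticity do not apply.

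\p{Prior results on fine graphs and differentiability} The fine curve graph was introduced, with smooth curves, by Bowden--Hensel--Webb \cite{BHW}. As recorded in \cite{LRW}, the authors of \cite{LMPVY} conjectured that the automorphisms of the smooth version are the diffeomorphisms. Le Roux--Wolff \cite{LRW} found non-differentiable homeomorphisms that preserve smooth curves. Booth \cite{Booth} showed that automorphisms of the $C^k$ versions are induced by homeomorphisms, and that for $k=1$ the group is much larger than $\Diff^1$. The one positive result we know beyond the topological category is due to Booth--Nolte--Verberne \cite{BNV}, who realize the quasiconformal group of a surface using a graph of quasicircles. The general question of how much structure is carried by the set of smooth submanifolds is raised in \cite{nLab}. These works do not concern the analytic category, and we prove nothing here about the $C^\infty$ category.

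Analyticity of a \emph{function} can be tested on planes, by Bochnak--Siciak \cite{BS}, and on $2$-spheres, by Bochnak--Koll\'ar--Kucharz \cite{BKK}. Those theorems assume that the restrictions are analytic, which is most of what we have to prove.

\p{Outline of the proof of Theorem~\ref{thm:main}} We take from \cite{LMPVY} the idea of encoding a point by a convergent sequence, and of recognizing convergence from the vertices that meet the tail of the sequence. This produces a homeomorphism $h$. By the Baire category theorem, the images of an open set of spheres are uniformly analytic. A construction with parallelograms then shows that $h$ is differentiable somewhere, and an interpolation inequality improves this to analyticity on a dense open set.

To reach the remaining points, we deform a sphere $c$ by a function $v$ and differentiate the image. The derivative is an analytic function on all of $h(c)$, and on an open subset it equals $w\cdot(v\circ h^{-1})$ for a fixed weight $w$. Replacing $v$ by $vf^k$ and letting $k\to\infty$ shows that $f\circ h^{-1}$ has no poles on $h(c)$. Thus $h^{-1}$ is analytic on many spheres, and an argument in the style of \cite{BS} finishes the proof.

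\p{The surface case} Both dimension bounds are sharp. Every homeomorphism of Riemann surfaces is a Zariski homeomorphism. For Theorem~\ref{thm:main} we have the following example, in the spirit of \cite{LRW}.

Blow up a point $p$ of a closed analytic surface $S$, and let $E=\mathbb{P}(T_pS)$ be the exceptional circle. Choose a nonzero analytic vector field on $E$ with at least three zeros. By Cartan's Theorem B \cite{Cartan} it extends analytically to the blow-up. Its time-one map descends to a homeomorphism $h$ of $S$. Analytic curves through $p$ correspond to analytic curves in the blow-up that meet $E$ once, transversely, so $h$ induces an automorphism of $\SG(S)$. But $h$ is not a diffeomorphism, since its action on the directions at $p$ is not projective. We do not determine $\Aut\SG(S)$.

\p{Outline of the paper} In Section~\ref{sec:points} we produce homeomorphisms in both settings. Section~\ref{sec:web} gives a criterion for differentiability, which we use in Section~\ref{sec:stein} to prove Theorem~\ref{thm:stein}. In Section~\ref{sec:dense} we obtain analyticity on a dense open set, and in Section~\ref{sec:pf} we prove Theorem~\ref{thm:main}.

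\section{Characterizations of points}\label{sec:points}

In this section we prove the following two propositions.

\begin{proposition}\label{prop:homeo}
Let $M$ and $N$ be real-analytic manifolds of dimension at least $2$, and let $\alpha:\SG(M)\to\SG(N)$ be an isomorphism. There is a unique bijection $h:M\to N$ with $h(c)=\alpha(c)$ for all spheres $c$, and $h$ is a homeomorphism.
\end{proposition}

\begin{proposition}\label{prop:zariski}
Let $X$ and $Y$ be Stein manifolds with $\dim X\geq2$. Every Zariski homeomorphism $h:X\to Y$ is a homeomorphism.
\end{proposition}

\subsection{Spheres}
We follow \cite[Sections 2.1 and 4]{LMPVY}, but we use nested regions in place of sequences of curves.

For a closed set $K\subseteq M$, let $I(K)$ be the set of spheres that meet $K$. Every point lies on arbitrarily small spheres, namely round spheres in a chart. Hence $I(K)\subseteq I(K')$ if and only if $K\subseteq K'$.

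\p{Sides} The complement of a sphere $c$ has at most two components. If it has two, then each has frontier $c$, and we call their closures the \emph{sides} of $c$.

\begin{lemma}\label{lem:sides}
The isomorphism $\alpha$ matches the sets $I(B)$, for $B$ a side in $M$, with the sets $I(B')$, for $B'$ a side in $N$.
\end{lemma}

\begin{proof}
Let $\Gamma_c$ be the graph whose vertices are the spheres disjoint from $c$ and whose edges join intersecting spheres. It is defined in terms of $\SG(M)$. Spheres in different components of $M\setminus c$ lie in different components of $\Gamma_c$.

Let $W$ be a component of $M\setminus c$. The spheres in $W$ through a point $x$ all lie in one component of $\Gamma_c$. This component is locally constant in $x$, since two nearby points lie on a small sphere. So the components of $\Gamma_c$ correspond to those of $M\setminus c$. If there are two, $W$ and $W'$, then $I(\overline W)$ consists of the spheres not contained in $W'$.
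\end{proof}

\p{Convergent sequences} A decreasing sequence of sides $(B_i)$ \emph{converges} to $x$ if $\bigcap B_i=\{x\}$. Each point is the limit of such a sequence, made of round balls. The \emph{tail set} of a decreasing sequence is $\bigcap I(B_i)$. Since spheres are compact, it equals $I(\bigcap B_i)$.

\begin{proof}[Proof of Proposition~\ref{prop:homeo}]
Two distinct points lie on disjoint spheres. So a decreasing sequence of sides converges if and only if its tail set is nonempty and spans no edge. By Lemma~\ref{lem:sides}, $\alpha$ and $\alpha^{-1}$ preserve decreasing sequences of sides and their tail sets. Hence there is a bijection $h$ with
\[
\alpha(I(\{x\}))=I(\{h(x)\})\qquad\text{for all }x\in M.
\]
This condition determines $h$, and it says exactly that $h(c)=\alpha(c)$ for all $c$. A point $x$ lies in a side $B$ if and only if $I(\{x\})\subseteq I(B)$, so $h$ matches sides with sides. The complements of sides form a basis for the topology, so $h$ is a homeomorphism.
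\end{proof}

\subsection{Analytic subsets}
Here convergence is again detected by the sets that meet the tail of a sequence. To find such a set we use a theorem of Alexander--Taylor--Ullman \cite{ATU}: if a pure one-dimensional analytic subset of a ball of radius $r$ in $\C^n$ contains the center, then the areas of its images under the $n$ coordinate functions sum to at least $\pi r^2$. These areas are counted without multiplicity.

\begin{proof}[Proof of Proposition~\ref{prop:zariski}]
The map $h$ preserves irreducibility and irreducible components. In a Stein manifold, the dimension of an irreducible analytic set is the maximal length of a chain of irreducible subsets, so $h$ preserves dimension. Let $n=\dim X=\dim Y$. A set is relatively compact if and only if it contains no infinite analytic set of dimension zero. So $h$ and $h^{-1}$ preserve relative compactness.

By symmetry it suffices to prove that $h$ is continuous. If it is not, there is a sequence $x_k\to x$ with $h(x_k)\to y\neq h(x)$. Choose a holomorphic function $f$ on $X$ with $f(x)=0$ and $f(h^{-1}(y))\neq0$. Set $F=f^{-1}(0)$ and $F_k=f^{-1}(f(x_k))$. These hypersurfaces have the following property:
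\begin{itemize}
\item[$(*)$] if $A$ is a closed analytic set disjoint from $F$ and $K$ is relatively compact, then $A\cap K\cap F_k$ is empty for all large $k$.
\end{itemize}
By the first paragraph, the hypersurfaces $h(F)$ and $h(F_k)$ also satisfy $(*)$.

Choose a holomorphic function $g$ on $Y$ that vanishes on $h(F)$ and has $g(y)=1$. Choose holomorphic functions $u_1,\dots,u_n$ on $Y$, vanishing at $y$, so that the $g_i=ge^{u_i}$ are local coordinates at $y$. Let $K$ be a small ball about $y$ in these coordinates, of radius $2r<1$. For large $k$, the ball of radius $r$ about $h(x_k)$ lies in $K$. Since $n\geq2$, the hypersurface $h(F_k)$ contains a pure one-dimensional analytic subset of this ball through its center.

So there is an $i$ such that $g_i(K\cap h(F_k))$ has area at least $\pi r^2/n$ for infinitely many $k$. These sets lie in the disk $|a-1|<2r$, so some $a\neq0$ belongs to infinitely many of them. The analytic set $g_i^{-1}(a)$ is disjoint from $h(F)$, and it violates $(*)$.
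\end{proof}

\section{Differentiability from webs}\label{sec:web}

The goal of this section is Proposition~\ref{prop:web}, which says that a homeomorphism is differentiable if it behaves well on $n+1$ families of parallel hyperplanes. The proof is a quantitative form of the classical construction of midpoints from parallel lines.

Let $\K$ be $\R$ or $\C$, let $n\geq2$, and let $h$ be a homeomorphism between neighborhoods of $0$ in $\K^n$ with $h(0)=0$. A linear form $\ell$ is \emph{regular} if there are $\K$-analytic coordinates $(z,\zeta)\in\K^{n-1}\times\K$ centered at $0$ in the target, a polydisk $D\subset\C^{n-1}$ about $0$, and holomorphic functions $g_b$ on $D$, for small $b\in\K$, such that
\begin{itemize}
\item the $g_b$ are uniformly bounded on $D$ and $\K$-valued on $D\cap\K^{n-1}$,
\item their graphs over $D\cap\K^{n-1}$ are pairwise disjoint, and
\item $h(p)$ lies on the graph of $g_{\ell(p)}$ for all $p$ near $0$.
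\end{itemize}
We write $\nu_\ell(p)$ for the covector $d\zeta-dg_{\ell(p)}$ at $h(p)$. We say that $n+1$ covectors are in \emph{general position} if any $n$ of them are independent.

\begin{proposition}\label{prop:web}
Suppose that $\ell_0,\dots,\ell_n$ are regular forms in general position and that the $\nu_{\ell_i}(0)$ are in general position. Then $h$ is a $C^1$ diffeomorphism near $0$. If $\K=\R$, it is of class $C^{1,1/2}$.
\end{proposition}

\begin{proof}
We first estimate the covectors, then the second differences of $h$, and then its first differences. All constants are uniform near $0$.

\step{1} Let $\ell$ be regular and let $\delta=|h(p)-h(p')|$. We claim that
\begin{align}
\nu_\ell(p)-\nu_\ell(p')&=O(\delta^{1/2}),\label{eq:holder}\\
\nu_\ell(p)\big(h(p')-h(p)\big)&=O(\delta^2)\qquad\text{if }\ell(p)=\ell(p').\label{eq:flat}
\end{align}
Both statements survive a change of coordinates in the target, so we may use $(z,\zeta)$. The $g_b$ have uniformly bounded second derivatives near $0$, which gives \eqref{eq:flat}.

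For \eqref{eq:holder} we may assume $\ell(p)\neq\ell(p')$. Then $f=g_{\ell(p)}-g_{\ell(p')}$ has no zeros on $D\cap\K^{n-1}$, and this implies $|df|=O(|f|^{1/2})$ near $0$. Indeed, if $\K=\C$, we apply Cauchy's estimate to a square root of $f$. If $\K=\R$, this is Glaeser's inequality: Taylor's theorem gives $0\leq|f(z)|-t|df(z)|+Ct^2$ for small $t>0$, and we take $t$ to be a small fixed multiple of $|f(z)|^{1/2}$. At the $z$-coordinate of $h(p)$ we have $f=O(\delta)$, and \eqref{eq:holder} follows.

\step{2} After rescaling the forms and changing basis in the source, $\ell_1,\dots,\ell_n$ are dual to the standard basis $e_1,\dots,e_n$ and $\ell_0$ is their sum. Each vector $v$ of the form $e_i$ or $e_i-e_j$ is killed by exactly $n-1$ of the forms. Let $L_v(p)$ be the common kernel of the corresponding covectors $\nu_\ell(p)$. By general position, the lines $L_{e_1},\dots,L_{e_n}$ are independent, and $L_{e_i}$, $L_{e_j}$, $L_{e_i-e_j}$ are pairwise distinct. By \eqref{eq:flat}, if $p'-p\in\K v$ then $h(p')-h(p)$ is within $O(|h(p')-h(p)|^2)$ of $L_v(p)$.

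Fix $i\neq j$ and a small nonzero $t\in\K$, and write $[k,m]=h(p+kte_i+mte_j)$. Consider the seven vectors
\begin{align*}
\mathbf a&=[1,0]-[0,0],&\mathbf a'&=[1,1]-[0,1],&\mathbf a''&=[2,0]-[1,0],\\
\mathbf b&=[0,1]-[0,0],&\mathbf b'&=[1,1]-[1,0],\\
\mathbf c&=[0,1]-[1,0],&\mathbf c'&=[1,1]-[2,0].
\end{align*}
They satisfy $\mathbf a+\mathbf c=\mathbf b$ and $\mathbf a'+\mathbf c=\mathbf b'$ and $\mathbf a''+\mathbf c'=\mathbf b'$. In each relation the three vectors make small angles with three distinct fixed lines, so their lengths are comparable. Hence all seven lengths are comparable to $\delta=|\mathbf a|$.

By \eqref{eq:holder}, the vectors in the three rows are within $O(\delta^{3/2})$ of $L_{e_i}(p)$, $L_{e_j}(p)$ and $L_{e_i-e_j}(p)$, respectively. Now $\mathbf a-\mathbf a'=\mathbf b-\mathbf b'$ and $\mathbf a'-\mathbf a''=\mathbf c'-\mathbf c$. Each of these differences is thus close to two distinct lines, and we conclude that
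\begin{equation}\label{eq:second}
\mathbf a-\mathbf a'=O(\delta^{3/2}),\qquad\mathbf a-\mathbf a''=O(\delta^{3/2}).
\end{equation}

\step{3} Let $\delta(t)=|h(p+te_i)-h(p)|$. By \eqref{eq:second},
\[
\delta(2t)=2\delta(t)\big(1+O(\delta(t)^{1/2})\big).
\]
Near $0$ this gives $\delta(2t)\geq\frac32\delta(t)$. So $\delta(2^{-k}t)$ decays geometrically, and the products of the error factors are bounded above and below. For a fixed small $t_0$ and $t_0/2\leq|t|\leq t_0$, the number $\delta(t)$ lies between two positive constants, by compactness. It follows that $\delta(t)$ is comparable to $|t|$ for all small $t$.

So the second differences in \eqref{eq:second} are $O(|t|^{3/2})$. By Zygmund's characterization of H\"older classes \cite[Chapter V, \S4]{Stein}, $h$ is uniformly $C^{1,1/2}$ along the real lines with direction in $\K e_i$. The partial derivatives are then uniform limits of difference quotients, with error $O(|t|^{1/2})$, and so $h$ is $C^1$. Its differential maps $\K e_i$ injectively into $L_{e_i}$, and is therefore invertible. If $\K=\R$, the estimate for $\mathbf a-\mathbf a'$ shows that $\partial_ih$ is also $\frac12$-H\"older in the direction $e_j$.
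\end{proof}

\section{Zariski homeomorphisms of Stein manifolds}\label{sec:stein}

In this section we prove Theorem~\ref{thm:stein}. Let $h:X\to Y$ be a Zariski homeomorphism, so that $h$ is a homeomorphism by Proposition~\ref{prop:zariski}. Fix $p\in X$, and choose global holomorphic functions that give coordinates on a ball $Q$ centered at $p$. Lines and hyperplanes in $Q$ are complex affine ones. They are intersections of $Q$ with closed analytic subsets of $X$, so their images are analytic curves and hypersurfaces in $h(Q)$.

\begin{lemma}\label{lem:transverse}
If a hyperplane $P$ and a line $\Lambda$ meet transversely at $x\in Q$, then $h(P)$ and $h(\Lambda)$ are smooth and transverse at $h(x)$.
\end{lemma}

\begin{proof}
Let $Q'$ be a small ball about $x$, and let $g$ be a reduced equation for $h(P)$ on $h(Q')$. The group $H_1(Q'\setminus P)\cong\Z$ is generated by a small circle about $x$ in $\Lambda$. The function $g$ has winding number $1$ along a small loop around a generic point of $h(P)$. So $g\circ h$ has winding number $\pm1$ along the generator.

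Since $h(\Lambda)$ is a topological surface, it has a single branch at $h(x)$, and its normalization $\gamma:(\C,0)\to(h(\Lambda),h(x))$ is a local homeomorphism. Thus $g\circ\gamma$ has a simple zero at $0$. That is, $dg(\gamma'(0))\neq0$, which gives all of the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We show that Proposition~\ref{prop:web} applies at $p$, and then we examine the differential.

\step{1} We claim that each nonzero linear form $\ell$ is regular. Let $P_b=\{\ell=b\}$, and let $\Lambda$ be a line through $p$ transverse to $P_0$. By Lemma~\ref{lem:transverse}, there are coordinates $(z,\zeta)$ on a neighborhood of a closed polydisk $\overline D\times\overline{D'}$ about $h(p)$ in which $h(P_0)=\{\zeta=0\}$ and $h(\Lambda)=\{z=0\}$. For small $b$, the hypersurface $h(P_b)$ misses $\overline D\times\partial D'$, so it is a branched cover of $D$. It meets $\{z=0\}$ once and transversely, again by Lemma~\ref{lem:transverse}. So it is the graph of a holomorphic function $g_b:D\to D'$, as claimed.

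Take any forms $\ell_0,\dots,\ell_n$ in general position. Given $n$ of them, the common kernel of any $n-1$ is a line transverse to the kernel of the remaining one. By Lemma~\ref{lem:transverse}, the tangent to its image is killed by $n-1$ of the corresponding covectors $\nu_{\ell_i}(p)$ and not by the remaining one. So these covectors are in general position. By Proposition~\ref{prop:web}, $h$ is a $C^1$ diffeomorphism near $p$, and hence everywhere.

\step{2} By Lemma~\ref{lem:transverse}, $dh_p$ takes complex lines to complex lines. Let $J$ be the pullback under $dh_p$ of multiplication by $i$. Then $Jv=\lambda(v)v$ with $\lambda(v)\in\C$ for each $v\neq0$. Additivity gives $\lambda(v)=\lambda(v')$ whenever $v$ and $v'$ are independent over $\C$. As $\dim X\geq2$, it follows that $\lambda$ is constant, and so $\lambda=\pm i$. The sign is continuous in $p$. Hence $h$ is holomorphic or antiholomorphic, and so is its inverse.
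\end{proof}

\section{Analyticity on a dense open set}\label{sec:dense}

From here on, analytic means real-analytic. We fix analytic $n$-manifolds $M$ and $N$ with $n\geq3$, and a homeomorphism $h:M\to N$ such that $h$ and $h^{-1}$ take spheres to spheres. Everything we prove about $h$ also holds for $h^{-1}$. The main result of this section is the following.

\begin{proposition}\label{prop:dense}
There is a dense open set $\Omega\subseteq M$ on which $h$ is an analytic local diffeomorphism.
\end{proposition}

We prove three lemmas first.

\p{Tangency} Two hypersurfaces that meet in exactly one point are tangent there, because $n\geq3$.

\begin{lemma}\label{lem:tangent}
Two spheres $a$ and $b$ are tangent at $x$ if and only if $h(a)$ and $h(b)$ are tangent at $h(x)$.
\end{lemma}

\begin{proof}
If $a$ and $b$ are tangent at $x$, then a small round sphere $e$ tangent to them at $x$ meets each of them only in $x$. So $h(e)$ is tangent to both $h(a)$ and $h(b)$. The converse follows by symmetry.
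\end{proof}

\p{Families of spheres} A sphere $c$ is simply connected, and hence two-sided. So it has a \emph{collar}, that is, an analytic identification of a neighborhood with $c\times(-1,1)$ in which $c=c\times\{0\}$. The graph of an analytic function $u:c\to(-1,1)$ is a sphere, denoted $c_u$.

A \emph{complex neighborhood} of $c$ is a connected open neighborhood $U$ of $c$ in a complexification. Let $\A(U)$ be the real Banach algebra of bounded holomorphic functions on $U$ that are real on $c$. We always take $U$ so small that $\A(U)$ contains the coordinates of an analytic embedding of $c$ in a Euclidean space.

\begin{lemma}\label{lem:baire}
Let $T$ be a nonempty open subset of a Banach space, and let $(c_t)_{t\in T}$ be a family of spheres in $M$, continuous in the Hausdorff topology. There are a nonempty open set $T'\subseteq T$, a collared sphere $d\subset N$, and a complex neighborhood $V$ of $d$ such that, for $t\in T'$, the sphere $h(c_t)$ is the graph of a function $g_t\in\A(V)$. The $g_t$ are uniformly bounded on $V$, and they depend continuously on $t$, uniformly on compact subsets of $V$.
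\end{lemma}

\begin{proof}
Being a graph in a given collar is a $C^1$-open condition, and the space of $C^1$ maps $S^{n-1}\to N$ is second countable. So there are countably many collared spheres $d_j$ such that each sphere in $N$ is the graph of an analytic function over one of them. Let $V_{j,1}\supseteq V_{j,2}\supseteq\cdots$ be a basis of complex neighborhoods of $d_j$. Let $T_{j,k}$ be the set of $t$ for which $h(c_t)$ is the graph of some $g\in\A(V_{j,k})$ with $|g|\leq k$ on $V_{j,k}$ and $|g|\leq1-1/k$ on $d_j$.

These sets cover $T$. They are closed in $T$, by Montel's theorem and the Hausdorff continuity of $h(c_t)$. By Baire's theorem one of them has nonempty interior. The continuity of $g_t$ also follows from Montel's theorem, since $g_t$ is determined by its graph.
\end{proof}

\p{Derivatives of families} We use the following standard consequence of the two-constants theorem. Let $V$ be a complex neighborhood of $d$, let $E\subseteq d$ be nonempty and open, and let $K\subset V$ be compact. There is $\theta\in(0,1)$ such that every bounded holomorphic function $F$ on $V$ satisfies
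\begin{equation}\label{eq:two}
\sup_K|F|\leq\Big(\sup_E|F|\Big)^{\theta}\Big(\sup_V|F|\Big)^{1-\theta}.
\end{equation}
If $K$ is a sufficiently small neighborhood of a point of $E$, we may take $\theta=3/4$. (The local statement comes from applying the one-variable theorem in each coordinate. The general one follows by using the three-circles theorem along chains of balls.)

\begin{lemma}\label{lem:derivative}
Let $g_s\in\A(V)$ satisfy $|g_s|\leq C$ for $|s|\leq\epsilon$, and let $\dot g$ be a function on $E$.
\begin{enumerate}
\item Suppose that $|g_s-g_0-s\dot g|\leq C|s|^{3/2}$ on $E$, and let $z_0\in E$. Then $\dot g$ extends to a bounded holomorphic function near $z_0$. The neighborhood and the bound depend only on $V$, $E$, $z_0$, $\epsilon$ and $C$.
\item Suppose that $g_s(z)$ is smooth in $s$ for $z\in E$, that each $s$-derivative is bounded on $[-\epsilon,\epsilon]\times E$, and that $\dot g=\partial_sg_s|_{s=0}$. Then $\dot g$ extends to an analytic function on $d$. The extension vanishes at each $z\in d$ for which $g_s(z)$ is independent of $s$.
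\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, let $s_k=2^{-k}\epsilon$ and $F_k=(g_{s_k}-g_0)/s_k$. Then $F_{k+1}-F_k$ is $O(2^k)$ on $V$ and $O(2^{-k/2})$ on $E$. By \eqref{eq:two} with $\theta=3/4$, it is $O(2^{-k/8})$ near $z_0$. So $F_k$ converges uniformly there to the desired extension.

For the second, let $K$ be a compact neighborhood of $d$ in $V$, let $\theta$ be as in \eqref{eq:two}, and choose an integer $m>1/\theta$. Choose real numbers $\lambda_0,\dots,\lambda_m$ with $\sum\lambda_jP(j)=P'(0)$ for all polynomials $P$ of degree at most $m$. Set
\[
s_k=2^{-k}\epsilon/m,\qquad F_k=s_k^{-1}\sum_j\lambda_jg_{js_k}.
\]
Then $F_k=O(2^k)$ on $V$, and $F_k-\dot g=O(2^{-mk})$ on $E$ by Taylor's theorem. By \eqref{eq:two}, $F_k$ converges uniformly on $K$. The last assertion holds because $\sum\lambda_j=0$.
\end{proof}

\p{Separate analyticity} We also need a theorem of Bernstein, in the general form due to Siciak \cite{Siciak}. Suppose that, through each point of an open subset of $\R^n$, the restrictions of a function to the $n$ coordinate lines extend holomorphically to disks of a fixed radius, with a fixed bound. Then the function is analytic.

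\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Given a nonempty open set $W\subseteq M$, we find a point of $W$ near which $h$ is an analytic diffeomorphism.

\step{1} Choose a sphere $c$ with a collar in $W$. Choose analytic functions $x=(x_1,\dots,x_{n-1})$ on $c$ that are local coordinates centered at some point, and let $y$ be the collar coordinate. For small $(\xi,b)\in\R^{n-1}\times\R$, let $c_{\xi,b}$ be the graph $y=\xi\cdot x+b$. We apply Lemma~\ref{lem:baire} to this family and obtain $T'$, $d$, $V$ and $g_{\xi,b}$. After subtracting an affine function of $x$ from $y$, we may assume that $T'$ contains $(0,0)$. Let $p$ be the origin of the local coordinates $(x,y)$. Let $(z,\zeta)$ be coordinates centered at $h(p)$, where $z$ is a chart on $d$ and $\zeta$ is a translate of the collar coordinate.

For small $\xi$, the form $y-\xi\cdot x$ is regular in the sense of Section~\ref{sec:web}. The map $\xi\mapsto dg_{\xi,0}(0)\in\R^{n-1}$ is continuous, and it is injective by Lemma~\ref{lem:tangent}. By invariance of domain it is open. General position is an open and dense condition, so we can choose $n+1$ values of $\xi$ for which both the forms and their covectors are in general position. By Proposition~\ref{prop:web}, $h$ is a $C^{1,1/2}$ diffeomorphism near $p$.

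\step{2} Write $h^{-1}=(\hat x,\hat y)$ near $h(p)$. The value $\zeta=g_{\xi,b}(z)$ solves
\[
\hat y(z,\zeta)-\xi\cdot\hat x(z,\zeta)=b.
\]
The left side has nonzero differential and is constant on a graph, so its $\zeta$-derivative is nonzero. By the implicit function theorem, $g$ is $C^{1,1/2}$ in $(\xi,b,z)$ near $0$. Setting $\phi_{\xi,b}(z)=\hat x(z,g_{\xi,b}(z))$, we find that
\[
\partial_bg\neq0,\qquad\partial_\xi g=(\partial_bg)\,\phi_{\xi,b}.
\]
By Lemma~\ref{lem:derivative}(1), these derivatives extend holomorphically in $z$ to a fixed neighborhood of $0$, with a fixed bound, for all small $(\xi,b)$. By Cauchy's estimates, $\partial_bg$ is bounded away from zero on a smaller fixed neighborhood. So the $\phi_{\xi,b}$ are holomorphic and uniformly bounded there.

As $(\xi,b)\to0$, the value and derivative of $\phi_{\xi,b}$ at $0$ tend to those of $\phi_{0,0}$, which is a local diffeomorphism fixing $0$. Thus the inverses $\phi_{\xi,b}^{-1}$ are also holomorphic and uniformly bounded on a fixed neighborhood of $0$. The same is then true of
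\[
x\mapsto h(x,\xi\cdot x+b)=\big(\phi_{\xi,b}^{-1}(x),\,g_{\xi,b}(\phi_{\xi,b}^{-1}(x))\big).
\]
Choose a basis of $\R^n$ consisting of nearly horizontal vectors. The lines in these directions through points near $p$ lie in hyperplanes with $(\xi,b)$ small. By Bernstein's theorem, $h$ is analytic near $p$.
\end{proof}

\section{Isomorphisms of analytic sphere graphs}\label{sec:pf}

We keep the notation of Section~\ref{sec:dense}. In Section~\ref{sec:generic} we show that $h$ is analytic on many spheres through each point, including the points outside $\Omega$. In Section~\ref{sec:finish} we deduce Theorem~\ref{thm:main}.

\subsection{Generic spheres}\label{sec:generic}

The next proposition allows us to impose conditions on a sphere, such as containing a given set, and still have it be generic enough.

\begin{proposition}\label{prop:ideal}
Let $c\subset M$ be a collared sphere, let $U$ be a complex neighborhood of $c$, and let $\J$ be a nonzero closed ideal in $\A(U)$. There is a nonempty open subset $T'$ of the open unit ball of $\J$ such that the restriction of $h^{-1}$ to $h(c_u)$ is analytic for all $u\in T'$.
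\end{proposition}

\begin{proof}
Fix a nonzero $v_0\in\J$. The spheres $c_{sv_0}$, for small $s$, cover a set with nonempty interior. So the set $T$ of $u$ in the open unit ball of $\J$ for which $c_u$ meets $\Omega$ is nonempty and open. We apply Lemma~\ref{lem:baire} to $T$ and obtain $T'$, $d$, $V$ and $g_u$.

Fix $u\in T'$. Near $h(c_u)$ write $h^{-1}=(\hat x,\hat y)$, with values in $c\times(-1,1)$. Define a homeomorphism $\phi:d\to c$ by $\phi(z)=\hat x(z,g_u(z))$. Since
\[
h^{-1}(z,g_u(z))=\big(\phi(z),u(\phi(z))\big),
\]
it suffices to prove that $f\circ\phi$ is analytic for every $f\in\A(U)$.

\step{1} Choose a nonempty open set $E\subset d$ such that the graph of $g_u$ over $\overline E$ lies in $h(\Omega)$. For $v\in\J$ and small $s$, the value $\zeta=g_{u+sv}(z)$ solves $\hat y=(u+sv)\circ\hat x$. As in the proof of Proposition~\ref{prop:dense}, the implicit function theorem applies. It shows that $g_{u+sv}(z)$ is analytic in $(s,z)$ near $\{0\}\times\overline E$, and that
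\[
\partial_sg_{u+sv}\big|_{s=0}=w\cdot(v\circ\phi)\quad\text{on }E,\qquad\text{where }w=\frac1{\partial_\zeta(\hat y-u\circ\hat x)}.
\]
The function $w$ has no zeros and does not depend on $v$. By Lemma~\ref{lem:derivative}(2), $w\cdot(v\circ\phi)$ extends from $E$ to an analytic function $G_v$ on $d$. The map $v\mapsto G_v$ is linear, and $G_{v_0}$ is not identically zero.

\step{2} Let $f\in\A(U)$. For each $k\geq1$ we have $v_0f^k\in\J$, and
\[
G_{v_0f^k}\,G_{v_0}^{\,k-1}=G_{v_0f}^{\,k}.
\]
This holds on $E$, and hence on $d$. The ring of analytic germs at a point of $d$ is a unique factorization domain. If a prime has exponent $a$ in $G_{v_0}$ and exponent $b$ in $G_{v_0f}$, then $(k-1)a\leq kb$ for all $k$, and so $a\leq b$. Therefore $F=G_{v_0f}/G_{v_0}$ is analytic on all of $d$.

\step{3} It remains to see that $F=f\circ\phi$ outside $E$ as well. Fix $z\in d$, and let $v=v_0\cdot(f-f(\phi(z)))$. Since $v(\phi(z))=0$, the point $h^{-1}(z,g_u(z))$ lies on every $c_{u+sv}$. So $g_{u+sv}(z)$ is independent of $s$, and Lemma~\ref{lem:derivative}(2) gives
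\[
0=G_v(z)=G_{v_0}(z)\big(F(z)-f(\phi(z))\big).
\]
Thus $F=f\circ\phi$ on the dense set where $G_{v_0}\neq0$, and by continuity everywhere.
\end{proof}

\p{Arcs} Our first application is to analytic arcs, that is, analytic maps of an interval.

\begin{corollary}\label{cor:arcs}
If $\gamma$ is an analytic arc in $M$ that lies in two distinct spheres, then $h\circ\gamma$ is analytic.
\end{corollary}

\begin{proof}
By symmetry we may instead prove the statement for $h^{-1}$ and an arc $\gamma$ in $h(c)\cap h(c')$, where $c\neq c'$. By Cartan's Theorem A \cite{Cartan,Grauert}, some analytic function on $M$ vanishes on $c'$ but not on all of $c$. So, for small $U$, the ideal $\J\subset\A(U)$ of functions vanishing on $c\cap c'$ is nonzero. For $u$ in its open unit ball, the sphere $h(c_u)$ contains $\gamma$. Now apply Proposition~\ref{prop:ideal}.
\end{proof}

\p{Spheres through a point} Our second application reverses the direction of the map in Proposition~\ref{prop:ideal}.

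\begin{corollary}\label{cor:point}
Let $c$ be a collared sphere through $p$, and let $\J\subset\A(U)$ be the ideal of functions vanishing at $p$. For all $u$ in a nonempty open subset of the open unit ball of $\J$, the restriction of $h$ to $c_u$ is analytic near $p$.
\end{corollary}

\begin{proof}
Take $u$ as in Proposition~\ref{prop:ideal}. Since $n\geq3$, any tangent vector to $c_u$ at $p$ is also tangent to some sphere transverse to $c_u$ at $p$. It is therefore the velocity of an analytic arc $\gamma$ lying in both spheres. By Corollary~\ref{cor:arcs}, $h\circ\gamma$ is an analytic arc in $h(c_u)$. As $\gamma=h^{-1}\circ(h\circ\gamma)$, the differential at $h(p)$ of the analytic map $h^{-1}:h(c_u)\to c_u$ is onto. The inverse function theorem completes the proof.
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

The last ingredient adapts the argument of Bochnak--Siciak \cite{BS} to a limited supply of hyperplanes. The \emph{slope} of a vector $(x,y)\in\R^{n-1}\times\R$ is $|y|/|x|$.

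\begin{lemma}\label{lem:bs}
Let $n\geq3$, let $\epsilon>0$, and let $f$ be a real function on a ball $Q\subset\R^n$ centered at $0$. Suppose that
\begin{enumerate}
\item $f$ is analytic on each line segment in $Q$ of slope less than $\epsilon$, and
\item for $|\xi|<\epsilon$, the restriction of $f$ to the hyperplane $y=\xi\cdot x$ is analytic near $0$.
\end{enumerate}
Then $f$ is analytic near $0$.
\end{lemma}

\begin{proof}
For $v$ of slope less than $\epsilon$, expand $f(tv)=\sum f_k(v)t^k$. The function $f_k$ is homogeneous of degree $k$, and it is a polynomial on each hyperplane in (2).

The vectors $e_1$ and $e_2$ are horizontal, since $n\geq3$. If $v$ is near $e_1$ and $a$ is near $e_2$, then $v$ and $a$ lie in a common hyperplane as in (2). Choose a basis $a_1,\dots,a_n$ of vectors near $e_2$, and let $\Pi$ be a small parallelepiped centered at $e_1$ with edges parallel to the $a_i$. On $\Pi$, each $f_k$ is a polynomial of degree at most $k$ in each variable separately. By Lagrange interpolation it agrees on $\Pi$ with a polynomial $P_k$, which is necessarily homogeneous of degree $k$.

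The closed sets $\{v\in\Pi:|P_k(v)|\leq m^{k+1}\text{ for all }k\}$, for $m\geq1$, cover $\Pi$. So one of them contains a cube. Bernstein's inequality for the growth of a polynomial off an interval, applied in each variable, gives $|P_k|\leq C^{k+1}$ on the complex unit polydisk. Hence $F=\sum P_k$ is analytic on a ball $Q'\subseteq Q$ about $0$, say of radius $r$.

For $v\in\Pi$, the analytic functions $f(tv)$ and $F(tv)$ have the same Taylor series at $t=0$, so they agree whenever $tv\in Q'$. In particular $f=F$ near $(r/2)e_1$. By (1), $f=F$ on each segment in $Q'$ that is parallel to $e_1$ and meets this neighborhood. These segments cover a neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:homeo}, a given isomorphism is induced by a unique bijection $h$, and $h$ is a homeomorphism. In particular $M$ and $N$ have the same dimension $n$, and the results of Sections~\ref{sec:dense} and~\ref{sec:generic} apply. We show that $h$ is analytic near an arbitrary point $p$.

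Choose a collared sphere $c$ through $p$, and choose $U$ so that $\A(U)$ contains local coordinates $x_1,\dots,x_{n-1}$ for $c$ centered at $p$. Let $u_0$ belong to the open set given by Corollary~\ref{cor:point}, and let $y$ be the collar coordinate minus $u_0$. Then $(x,y)$ are coordinates on a small ball $Q$ centered at $p$, which we may assume $h$ maps into a chart. For small $(\xi,b)$, the hyperplane $y=\xi\cdot x+b$ in $Q$ is part of the sphere $c_{u_0+\xi\cdot x+b}$.

We check the hypotheses of Lemma~\ref{lem:bs} for the components of $h$. Take $\epsilon$ and $Q$ small. Since $n-1\geq2$, each segment in $Q$ of slope less than $\epsilon$ lies in two of these spheres. So the first hypothesis holds by Corollary~\ref{cor:arcs}. The second holds by Corollary~\ref{cor:point}, since $u_0+\xi\cdot x$ lies in the given open subset of $\J$ when $|\xi|<\epsilon$.

Thus $h$ is analytic, and by symmetry so is $h^{-1}$. Conversely, every analytic diffeomorphism induces an isomorphism of analytic sphere graphs. This proves the theorem.
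\end{proof}

\end{document}
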